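# Compound determinant identities for bi-Cohen–Macaulay families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishikawa, Ito and Okada factored one determinant of $n\times n$ minors of a matrix with $s+n-1$ rows. We extend their identity in two directions. Their family of column sets may be replaced by any bi-Cohen–Macaulay family, and the number of rows by any $m$ with $n<m\le s+n-1$. The determinant is a product of maximal minors. The exponents are multigraded Betti numbers, and the constant is an explicit alternating product of orders of homology groups. We also prove the converse: with $s+n-1$ rows, the factorization with these exponents holds for no other family.

## 1. Introduction

Fix $n\ge1$ and $s\ge2$, and put $q=s-1$ and $d=n+s-1$. For a matrix $A$ with columns $a_1,\dots,a_N$, let $A^I_J$ be the submatrix with rows $I$ and columns $J$. We write $A_J$ when all rows are taken. If $A$ has $d$ rows and $\mathcal C$ is a family of $\binom dn$ subsets of $[N]$ of size $n$, put

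$$D_{\mathcal C}(A)=\det\big(\det A^I_J\big)_{I\in\binom{[d]}n,\ J\in\mathcal C}.$$

This is the determinant of the vectors $a_J=\bigwedge_{j\in J}a_j$. Its sign depends on the orderings, so our identities are stated up to sign.

### 1.1 Known results

For $\mathcal C=\binom{[d]}n$, the Cauchy–Sylvester identity gives $D_{\mathcal C}=(\det A)^{\binom{d-1}{n-1}}$.

Ishikawa, Ito and Okada [IIO] found a second evaluation. Index the columns by $[s]\times[n]$, and for $\nu\in\{0,\dots,n\}^s$ put $\iota(\nu)=\{(l,i):i\le\nu_l\}$. For $\mathcal C=\{\iota(\nu):|\nu|=n\}$, their main theorem is

$$D_{\mathcal C}(A)=\prod_{|\nu|=d,\ \text{all }\nu_l>0}\det A_{\iota(\nu)}.\tag{1}$$

Three other results overlap with ours.

* For $N=d+1$, evaluating $D_{\mathcal C}$ amounts to Kalai's evaluation of minors of a simplicial boundary matrix [Ka].
* Ben Yaacov [BY] factored the Vandermonde determinant of all the intersection points of a generic hyperplane arrangement.
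* Fløystad and Vatne [FV] studied bi-Cohen–Macaulay complexes through the exterior algebra, and generic nonvanishing of $D_{\mathcal C}$ for these is implicit in their §3. Fieldsteel and Schenck [FS] used such complexes to construct interpolation nodes.

The generalized Sylvester and Bazin formulas of Okada [Ok] concern determinants of a different shape. To our knowledge, no formula containing both (1) and the Cauchy–Sylvester identity has been published.

### 1.2 New results

Let $\mathcal C\subseteq\binom{[N]}n$. Let $\Delta$ be the simplicial complex of subsets of $[N]$ that contain no member of $\mathcal C$, and let $\Delta_T$ be its restriction to $T\subseteq[N]$. For a field $k$ put

$$\beta_T=\dim_k\widetilde H_{n-2}(\Delta_T;k).$$

Call $\mathcal C$ **admissible over $k$** if:

* **(A1)** every set of at most $s-1$ elements is disjoint from some member of $\mathcal C$;
* **(A2)** $\widetilde H_*(\Delta_T;k)=0$ whenever $|T|>d$.

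By Lemma 4, this says that the ideal $I_{\mathcal C}=(\prod_{j\in J}x_j:J\in\mathcal C)$ is Cohen–Macaulay of height $s$ with a linear resolution. These are the bi-Cohen–Macaulay complexes of [FV]. For them the exponents have an elementary description: for $T\neq\emptyset$,

$$\beta_T=|\mu(T)|,\qquad\text{where}\quad \mu(T)=\sum_{\sigma\subseteq\mathcal C,\ \bigcup\sigma=T}(-1)^{|\sigma|}.$$

**Theorem 1.** *Let $\mathcal C$ be admissible over $\mathbb Q$. Then $|\mathcal C|=\binom dn$, and for every $d\times N$ matrix $A$,*

$$D_{\mathcal C}(A)=\pm\,c(\mathcal C)\prod_{|B|=d}(\det A_B)^{\beta_B},$$

*where $c(\mathcal C)$ is the positive integer*

$$c(\mathcal C)=\prod_{|T|>d}\ \prod_i\big|\widetilde H_i(\Delta_T;\mathbb Z)\big|^{(-1)^{|T|+i+s}\binom{|T|-n-1}{s-1}}.\tag{2}$$

We next remove the restriction on the number of rows. Let $n<m\le d$, and put $r=m-n$ and $b=s-r$. Let $\mathbb S$ be the Schur functor of the hook $(b,1^{r-1})$, defined by the Koszul map:

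$$\mathbb S(V)=\operatorname{im}\Big(\textstyle\bigwedge^rV\otimes \operatorname{Sym}^{b-1}V\to\bigwedge^{r-1}V\otimes \operatorname{Sym}^bV\Big).$$

Matrices of maps between these modules are taken in $\mathbb Z$-bases of $\mathbb S(\mathbb Z^m)$ and $\mathbb S(\mathbb Z^r)$.

Let $A$ be the generic $m\times N$ matrix. For $J\in\mathcal C$ choose $g_J\in SL_m(\mathbb Q(a_{ij}))$ with $g_JA_J=\binom{I_n}{0}$. Let $P_J$ consist of the last $r$ rows of $g_J$. Then $P_JA_J=0$, and $\det(P_JY)=\det(A_J\,|\,Y)$ for every $m\times r$ matrix $Y$. Define

$$\Phi_m=\big(\mathbb S(P_J)\big)_{J\in\mathcal C}$$

to be the matrix obtained by stacking the blocks $\mathbb S(P_J)$. Each $P_J$ is unique up to left multiplication by $SL_r$. Hence $\det\Phi_m$, when $\Phi_m$ is square, does not depend on the choices.

**Theorem 2.** *Let $\mathcal C$ be admissible over $\mathbb Q$ and let $n<m\le d$. Then $\Phi_m$ is square, and*

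$$\det\Phi_m=\pm\,c(\mathcal C)^{\binom{s-2}{m-n-1}}\prod_{|B|=m}(\det A_B)^{\beta_B}.$$

For $m=d$ we have $\mathbb S=\bigwedge^r$. The block $\mathbb S(P_J)$ is then the row of minors $\pm\det A^I_J$, with signs depending only on $I$. So $\det\Phi_d=\pm D_{\mathcal C}$.

For $m=n+1$ we have $\mathbb S=\operatorname{Sym}^{s-1}$. In this case $\Phi_m$ is the Vandermonde matrix of degree $s-1$ at the points $\bigcap_{j\in J}a_j^\perp$ of $\mathbb P^n$.

The hypothesis of Theorem 1 is also necessary for its conclusion.

**Theorem 3.** *Let $k$ be a field, and let $\mathcal C$ be any family of $\binom dn$ subsets of $[N]$ of size $n$. Then $\prod_{|B|=d}(\det A_B)^{\beta_B}$ divides $D_{\mathcal C}(A)$ in $k[a_{ij}]$. The quotient is a nonzero constant if and only if $\mathcal C$ is admissible over $k$.*

Section 5 recovers (1), the Cauchy–Sylvester identity and Ben Yaacov's identity, and gives new explicit cases.

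The proof of Theorem 2 uses Cayley's determinant of a complex [GKZ], the Taylor resolution, and the Schur complexes of Akin, Buchsbaum and Weyman [ABW]. It was suggested by the Chow complexes of Eisenbud and Schreyer [ES]. The proof of Theorem 3 uses an observation of Aramova, Avramov and Herzog [AAH] on exterior face rings.

## 2. Preliminaries

### 2.1 Strands of the Taylor complex

For $\sigma\subseteq\mathcal C$ put $T_\sigma=\bigcup_{J\in\sigma}J$. The exterior algebra $\bigwedge\mathbb Z^{\mathcal C}$ has basis $\varepsilon_\sigma$ and differential $\delta=(\sum_J\varepsilon_J)\wedge{}$. Let $C_T$ be the subquotient complex with basis $\{\varepsilon_\sigma:T_\sigma=T\}$, graded cohomologically by $|\sigma|$. Its Euler characteristic is $\mu(T)$.

The following facts are standard (see [MS]). We include the argument.

**Lemma 4.**

(a) *With any coefficients, $H^j(C_T)\cong\widetilde H_{|T|-j-1}(\Delta_T)$.*

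(b) *$\mathcal C$ is admissible over $k$ if and only if $k[x]/I_{\mathcal C}$ is Cohen–Macaulay of codimension $s$ and $I_{\mathcal C}$ has a linear resolution. In that case $\mu(T)=(-1)^{|T|-n+1}\beta_T$ for $T\neq\emptyset$.*

*Proof.* (a) Form the double complex with basis the pairs $(\sigma,U)$ such that $T_\sigma\subseteq U\subseteq T$. One differential adds a member to $\sigma$, and the other removes an element from $U$. Pairs violating $T_\sigma\subseteq U$ are set to zero. The total homological degree is $|U|-|\sigma|$.

For fixed $U$, the first differential is exact unless $U\in\Delta$. For fixed $\sigma$, the second is exact unless $T_\sigma=T$. Computing the total homology in these two ways gives (a).

(b) Hochster's formula says that $\operatorname{Tor}_j(k[x]/I_{\mathcal C},k)$ lies in squarefree multidegrees, and has dimension $\dim\widetilde H_{|T|-j-1}(\Delta_T;k)$ in multidegree $T$. Thus (A2) says that every shift in the minimal resolution is at most $d$. Condition (A1) says that the height is at least $s$.

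The shifts at step $j\ge1$ are at least $n+j-1$. So (A2) bounds the projective dimension by $s$, and with (A1) the ring is Cohen–Macaulay of codimension $s$. The dual of its minimal resolution is then again a minimal resolution, so the maximal shifts increase strictly with $j$. The maximal shift at step $j$ is therefore at most $d-(s-j)=n+j-1$, and the resolution is linear. The converse is immediate.

Linearity means that $H^j(C_T;k)$ vanishes for $T\ne\emptyset$ unless $j=|T|-n+1$. This gives the formula for $\mu(T)$. ∎

### 2.2 Determinants of complexes

Let $X$ be a bounded exact complex of finite-dimensional vector spaces with chosen bases. Its determinant, or torsion, is

$$\tau(X)=\det(\partial+\gamma:X_{\rm odd}\to X_{\rm even}),$$

where $\gamma$ is any contracting homotopy. We regard $\tau$ as defined up to sign. In particular, $\tau(X_1\xrightarrow{M}X_0)=\det M$. We use the following standard properties [GKZ, Appendix A], [Tu].

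* **(T1)** $\tau$ is multiplicative in short exact sequences of exact complexes with compatible bases. Shifting degrees by one inverts it. Changes of basis of determinant $\pm1$ preserve it.
* **(T2)** If $X$ comes from an exact complex of based free modules over a subring, then $\tau(X)$ is a unit of that subring.
* **(T3)** In characteristic zero, if $X$ comes from a based complex of free abelian groups with finite homology groups $H_i$, then $\tau(X)=\prod_i|H_i|^{(-1)^i}$.
* **(T4)** For any bounded based complex $Y$, we have $\tau(X\otimes Y)=\tau(X)^{\chi(Y)}$. This follows from (T1) by filtering $Y$ by degree.
* **(T5)** Multiplying $\partial$ by $\lambda$ multiplies $\tau(X)$ by $\lambda^{e}$, where $e=\sum_i(-1)^{i-1}i\dim X_i$.

### 2.3 The hook Schur complex

Recall that $r,b\ge1$ and $r+b-1=q$. Let $\phi:F\to V$ be a map of finitely generated free modules over a commutative ring. Take copies $\bar F,\bar V$ of $F,V$, and form the supercommutative algebra

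$$\Omega=\operatorname{Sym}V\otimes\textstyle\bigwedge F\otimes\bigwedge\bar V\otimes\Gamma\bar F.$$

Here $\Gamma$ denotes divided powers, and $F$ and $\bar V$ are odd. Define odd derivations, compatible with divided powers, by

$$\partial f=\phi(f),\quad \partial\bar f=-\overline{\phi(f)},\qquad \kappa\bar v=v,\quad\kappa\bar f=f,$$

with value zero on the other generators. Then $\partial^2=\kappa^2=\partial\kappa+\kappa\partial=0$.

Let $\Omega^j$ be the part of degree $j$ in the barred generators and degree $q-j$ in the unbarred ones. It is a complex under $\partial$, whose homological degree is the total degree in $F$ and $\bar F$. Define

$$\mathbb S(\phi)=\operatorname{im}(\kappa:\Omega^r\to\Omega^{r-1}),$$

with differential $\partial$. This complex is functorial in $\phi$, and its term of degree zero is $\mathbb S(V)$.

The complex $(\Omega,\kappa)$ does not involve $\phi$. It is obtained by base change from a tensor product of copies of

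$$\big(\mathbb Z[x]\otimes\textstyle\bigwedge[\xi],\ \xi\mapsto x\big)\quad\text{and}\quad\big(\Gamma[y]\otimes\bigwedge[\eta],\ y^{(i)}\mapsto y^{(i-1)}\eta\big).\tag{3}$$

Both are split exact in positive total degree in the generators. Hence the terms of $\mathbb S(\phi)$ are free and obtained by base change from $\mathbb Z$, and there is an exact sequence

$$0\to\mathbb S(\phi)\to\Omega^{r-1}\to\cdots\to\Omega^0\to0.\tag{4}$$

**Lemma 5.** *Let $m=\operatorname{rk}V$ and $t=\operatorname{rk}F$.*

(a) *$\chi(\mathbb S(\phi))=h(m-t)$, where $h$ is the polynomial $h(x)=\binom{q-1}{r-1}\binom{x+b-1}{q}$.*

(b) *If $\phi=\phi'\oplus\phi''$ with $\phi''$ an isomorphism, then the projection $\mathbb S(\phi)\to\mathbb S(\phi')$ is a split surjection with exact kernel.*

(c) *Let $\phi$ be the generic $m\times t$ matrix, with $0<m-r<t<m+b$. Then $\mathbb S(\phi)$ is exact over $\mathbb Q(\phi_{ij})$. With respect to integral bases,*

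$$\tau(\mathbb S(\phi))=\begin{cases}(\det\phi)^{(-1)^{r-1}}&\text{if }t=m,\\ 1&\text{if }t\ne m.\end{cases}$$

*Proof.* (a) Define $e_j(u)$ and $p_j(u)$ by

$$\sum_je_j(u)z^j=\frac{(1+z)^m}{(1+uz)^t},\qquad\sum_jp_j(u)z^j=\frac{(1-uz)^t}{(1-z)^m}.$$

These count the barred and unbarred monomials, with weight $(-u)^i$ in homological degree $i$. By (4),

$$\sum_i(-u)^i\operatorname{rk}\mathbb S(\phi)_i=\sum_{j=0}^{r-1}(-1)^{r-1-j}e_j(u)\,p_{q-j}(u).\tag{5}$$

At $u=1$ the right side is a polynomial in $m-t$. For $t=0$ it equals $\operatorname{rk}\mathbb S(V)$, which is $h(m)$ by the hook-content formula.

(b) The inclusion of $\phi'$ splits the projection. We have $\Omega(\phi)=\Omega(\phi')\otimes\Omega(\phi'')$, and $(\Omega(\phi''),\partial)$ is a tensor product of complexes of the form (3). So each map $\Omega^j(\phi)\to\Omega^j(\phi')$ is a quasi-isomorphism. By (4) and the five lemma, so is $\mathbb S(\phi)\to\mathbb S(\phi')$.

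(c) Let $f$ be any maximal minor of $\phi$. Over $\mathbb Z[\phi_{ij},1/f]$, the map $\phi$ is the direct sum of an isomorphism and a map $\phi'$ of free modules with zero source or zero target. The complex $\mathbb S(\phi')$ is concentrated in one degree. Its Euler characteristic $h(m-t)$ vanishes because $0\le m-t+b-1<q$. So $\mathbb S(\phi')=0$, and by (b), $\mathbb S(\phi)$ is exact over this ring.

Since $f$ is irreducible, (T2) gives $\tau=f^\epsilon$ for an integer $\epsilon$. If $t\ne m$, this holds for two nonassociate minors, so $\tau=1$.

Let $t=m$. Scaling $\phi$ and applying (T5) shows that $-m\epsilon$ is the derivative of (5) at $u=1$. For $j\ge1$ we have $e_j(1)=p_j(1)=0$. So only the term $j=0$ of (5) contributes to the derivative. Since $p_q'(1)=-m$, we get $\epsilon=(-1)^{r-1}$. ∎

## 3. Proof of Theorems 1 and 2

Let $A$ be the generic $m\times N$ matrix, let $R=\mathbb Z[a_{ij}]$, and let $Q$ be the fraction field of $R$. For $T\subseteq[N]$ put

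$$G(T)=\mathbb S(A_T:R^T\to R^m).$$

If $T\subseteq T'$, then $G(T)$ is a subcomplex of $G(T')$.

The map $\kappa$ preserves the $\mathbb N^N$-grading in which the $j$th basis vectors of $F=R^N$ and $\bar F$ have the $j$th unit vector as degree. So $G([N])$ has an integral basis of homogeneous elements $g$. The degree of $g$ has a support $\operatorname{supp}g\subseteq[N]$ with

$$|\operatorname{supp}g|\le q=s-1.\tag{6}$$

The elements $g$ with $\operatorname{supp}g\subseteq T$ form a basis of $G(T)$.

Define a subcomplex of $\bigwedge\mathbb Z^{\mathcal C}\otimes G([N])$ by

$$X=\bigoplus_{\sigma\subseteq\mathcal C}\varepsilon_\sigma\otimes G(T_\sigma).$$

The basis element $\varepsilon_\sigma\otimes g$ has homological degree $\deg g-|\sigma|$, where $\deg g$ is the homological degree of $g$. Its boundary is $\delta\varepsilon_\sigma\otimes g+(-1)^{|\sigma|}\varepsilon_\sigma\otimes\partial g$. We compute $\tau(X)$ in two ways.

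**Step 1: $X$ is exact over $R$, so $\tau(X)=1$.**

Filter $X$ by $\deg g$. The associated graded complex is the direct sum, over $g$, of the complexes

$$\big(\operatorname{span}\{\varepsilon_\sigma:T_\sigma\supseteq\operatorname{supp}g\},\ \delta\big).$$

By (6) and (A1), some $J_0\in\mathcal C$ is disjoint from $\operatorname{supp}g$. Removing $J_0$ from $\sigma$ preserves the condition $T_\sigma\supseteq\operatorname{supp}g$. So contraction with $\varepsilon_{J_0}^*$ preserves this summand and is a contracting homotopy for it. Hence $X$ is exact, and (T2) gives $\tau(X)=1$.

**Step 2: the subcomplex $X'$ spanned by the terms with $|\sigma|\ge2$.**

These are exactly the terms with $|T_\sigma|>n$. Filter $X'$ by $|T_\sigma|$. The associated graded complex is

$$\bigoplus_{|T|>n}C_T\otimes G(T),$$

where $C_T^j$ is placed in homological degree $-j$. We show that each summand is exact over $Q$ and compute its torsion.

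Suppose $n<|T|\le d$. Since $n=m-r$ and $d=m+b-1$, Lemma 5(c) applies, and $G(T)$ is exact over $Q$. By (T4) the summand has torsion $\tau(G(T))^{\mu(T)}$. This is $1$ unless $|T|=m$. If $|T|=m$, then $\mu(T)=(-1)^{r+1}\beta_T$ by Lemma 4(b), so the torsion is $(\det A_T)^{\beta_T}$.

Suppose $|T|>d$. By (A2) and Lemma 4(a), $C_T$ is exact over $\mathbb Q$. By (T4) the summand has torsion $\tau(C_T)^{\chi(G(T))}$. By (T3) and Lemma 5(a),

$$\tau(C_T)=\prod_i|\widetilde H_i(\Delta_T;\mathbb Z)|^{(-1)^{|T|-i-1}},$$

$$\chi(G(T))=\binom{q-1}{r-1}\binom{d-|T|}{q}=(-1)^q\binom{q-1}{r-1}\binom{|T|-n-1}{q}.$$

So $X'$ is exact over $Q$. Multiplying the contributions by (T1) gives

$$\tau(X')=c(\mathcal C)^{\binom{q-1}{r-1}}\prod_{|B|=m}(\det A_B)^{\beta_B}.\tag{7}$$

**Step 3: the quotient $X/X'$.**

By Steps 1 and 2, $X/X'$ is exact over $Q$ and has torsion $\tau(X')^{-1}$. It is the total complex of the inclusions

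$$G(\emptyset)=\mathbb S(R^m)\longrightarrow\bigoplus_{J\in\mathcal C}G(J).$$

Over $Q$, the matrix $g_J$ identifies $G(J)$ with $\mathbb S(\phi_0)$, where $\phi_0:Q^n\to Q^m$ is the standard inclusion. This identification has determinant $1$ in every degree, because each term is a polynomial representation of $GL_m$ and $g_J\in SL_m$.

Apply Lemma 5(b) to $\phi_0$ over $\mathbb Z$. It splits $\mathbb S(\phi_0)$ as the direct sum of $\mathbb S(\mathbb Z^r)$, in degree zero, and an exact complex of free abelian groups. The latter has torsion $1$. The resulting projection $G(J)_0\otimes Q\to\mathbb S(Q^r)$ is $\mathbb S(P_J)$.

Divide $X/X'$ by these exact subcomplexes, one for each $J$. This preserves exactness and torsion, and leaves

$$\mathbb S(Q^m)\xrightarrow{\ \Phi_m\ }\bigoplus_{J\in\mathcal C}\mathbb S(Q^r)$$

in degrees $0$ and $-1$. So $\Phi_m$ is square and invertible, and $(\det\Phi_m)^{-1}=\pm\tau(X')^{-1}$. Together with (7), this proves Theorem 2.

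Taking $m=d$ gives the cardinality and the identity in Theorem 1. The positive rational number $c(\mathcal C)$ is an integer by Gauss's lemma, since $D_{\mathcal C}\in R$ and the minors are primitive polynomials. ∎

Theorem 2 specializes to any matrix over a field for which every $A_J$ has rank $n$. Indeed, $g_J$ can be chosen over $R[1/f]$ for any maximal minor $f$ of $A_J$.

## 4. Proof of Theorem 3

All assertions are unchanged by field extension, so assume $k$ is infinite. Put $W=k^N$ and $E=\bigwedge W$. Let $K\subseteq\bigwedge^nW$ be the span of the monomials $e_J$ with $J\in\mathcal C$. Let $\mathcal J=EK$ and $M=E/\mathcal J$. The monomials $e_U$ with $U\in\Delta$ form a basis of $M$.

Let $y\in W$ have support exactly $T\ne\emptyset$. Multiplication by $y$ is a differential on $M$. The span $M_T$ of the $e_U$ with $U\in\Delta_T$ is a direct summand of this complex. After rescaling the basis, $M_T$ is the augmented cochain complex of $\Delta_T$, as in [AAH]. Thus

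$$H^i(M_T,y)\cong\widetilde H^{i-1}(\Delta_T;k).\tag{8}$$

Put $Z_T(y)=\{z\in K\cap\bigwedge^nk^T:y\wedge z=0\}$. The complex $(\bigwedge k^T,y)$ is exact, and $\mathcal J$ begins in degree $n$. So the long exact sequence identifies $Z_T(y)$ with $H^{n-1}(M_T,y)$, and

$$\dim Z_T(y)=\beta_T.\tag{9}$$

### Divisibility

Fix a $d$-set $B$. The localization of $k[a_{ij}]$ at the prime $(\det A_B)$ is a discrete valuation ring. Over its residue field, the columns of $A_B$ satisfy a relation $y$ with support exactly $B$, whose coefficients are cofactors.

Every element of $Z_B(y)$ is a multiple of $y$, and so is killed by $\bigwedge^nA$. By (9), the matrix defining $D_{\mathcal C}$ has corank at least $\beta_B$ over the residue field. Hence $(\det A_B)^{\beta_B}$ divides $D_{\mathcal C}$. The maximal minors are pairwise nonassociate primes, so the whole product divides $D_{\mathcal C}$.

### Sufficiency

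Suppose $\mathcal C$ is admissible over $k$. By the universal coefficient theorem, the groups in (2) are finite, and their orders are nonzero in $k$. So $\mathcal C$ is admissible over $\mathbb Q$, and $c(\mathcal C)\neq0$ in $k$. Over both fields $\beta_B=|\mu(B)|$. Theorem 1 now shows that the quotient is $\pm c(\mathcal C)\ne0$.

### Necessity

Suppose the quotient is a nonzero constant. Comparing degrees gives

$$\sum_{|B|=d}\beta_B=\binom{d-1}{n-1}.\tag{10}$$

Fix a map $A:W\to V=k^d$ whose maximal minors are all nonzero, and let $L=\ker A$. Then $D_{\mathcal C}(A)\ne0$, so $A$ induces an isomorphism $K\to\bigwedge^nV$. Denote its inverse by $\theta$.

Suppose a set $U$ with $|U|\le d-n$ meets every member of $\mathcal C$. Then the nonzero element $a_U$ annihilates every $a_J$, and hence all of $\bigwedge^nV$. This is impossible, which proves (A1). We prove (A2) in four steps.

**(i) The multiplication map $L\otimes K\to\bigwedge^{n+1}W$ is injective.**

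Let $\ell_1,\dots,\ell_p$ be a basis of $L$, and suppose $\sum\ell_i\wedge z_i=0$ with $z_i\in K$. Multiplying by all the $\ell_j$ with $j\ne i$ gives $\ell_1\wedge\dots\wedge\ell_p\wedge z_i=0$. Thus $z_i\in LE$, so $z_i$ maps to zero in $\bigwedge^nV$. Hence $z_i=0$.

**(ii) A decomposition for general $x\in V$.**

For $x$ in a dense open subset of $V$, each vector $y_B=A_B^{-1}x\in k^B$ has support exactly $B$. These vectors are distinct, and their differences lie in $L$. We claim that

$$\theta\big(x\wedge\textstyle\bigwedge^{n-1}V\big)=\bigoplus_{|B|=d}Z_B(y_B).\tag{11}$$

Suppose the sum is not direct. Take a shortest relation $\sum z_B=0$ among nonzero elements $z_B\in Z_B(y_B)$, and let $B_0$ occur in it. Then $\sum(y_B-y_{B_0})\wedge z_B=0$. By (i),

$$\sum_{B\ne B_0}(y_B-y_{B_0})\otimes z_B=0.$$

Apply a linear functional on $L$ that is nonzero on one of these differences. This gives a shorter nontrivial relation, a contradiction.

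Since $Ay_B=x$, the map $A$ sends each $Z_B(y_B)$ into $\{w\in\bigwedge^nV:x\wedge w=0\}=x\wedge\bigwedge^{n-1}V$. This space has dimension $\binom{d-1}{n-1}$. Now (9) and (10) give (11).

**(iii) The map $\mathcal J/L\mathcal J\to E/LE=\bigwedge V$ is injective.**

The quotient $\bar{\mathcal J}=\mathcal J/L\mathcal J$ is a $\bigwedge V$-module generated by $K$. On it, $x$ acts as any of its lifts $y_B$ does. So (11) gives

$$x\cdot\theta(x\wedge u)=0\quad\text{in }\bar{\mathcal J}\qquad\text{for all }u\in\textstyle\bigwedge^{n-1}V.$$

This identity is polynomial in $x$, so it holds for every $x\in V$. Consequently the multilinear map

$$(x_1,\dots,x_{i+n})\longmapsto x_1\cdots x_i\cdot\theta(x_{i+1}\wedge\dots\wedge x_{i+n})$$

vanishes whenever two adjacent arguments agree. It therefore induces a surjection $\bigwedge^{i+n}V\to\bar{\mathcal J}_{i+n}$. Its composite with $\bar{\mathcal J}\to\bigwedge V$ is the identity, which proves (iii).

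**(iv) Conclusion.**

The algebra $E$ is free over $\bigwedge L$. So (iii) gives $\operatorname{Tor}_1^{\bigwedge L}(k,M)=0$, and $M$ is free over the local algebra $\bigwedge L$. Hence $(M,y)$ is exact for every nonzero $y\in L$.

Let $|T|>d$. Every $(d+1)$-subset of $T$ is the support of a vector of $L$. A general linear combination of these vectors has support exactly $T$. By (8), $\Delta_T$ is acyclic over $k$. This is (A2). ∎

**Corollary 6.** *Let $\mathcal C$ be admissible over $\mathbb Q$. A prime $p$ divides $c(\mathcal C)$ if and only if $\mathcal C$ is not admissible over $\mathbb F_p$.*

*Proof.* We showed above that admissibility over $\mathbb F_p$ implies $p\nmid c(\mathcal C)$. Conversely, if $p\nmid c(\mathcal C)$, then $D_{\mathcal C}\not\equiv0\pmod p$. Each $\beta_B$ over $\mathbb F_p$ is at least its value over $\mathbb Q$. So the quotient in Theorem 3 has degree zero, and $\mathcal C$ is admissible over $\mathbb F_p$. ∎

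**Remark.** Theorem 3 concerns the factorization with exponents $\beta_B$. It does not classify all families whose determinant is some product of minors. For example, $\mathcal C=\{12,13,45\}$ gives $D_{\mathcal C}=\pm\det A_{123}\det A_{145}$, although $\beta_{145}=0$.

## 5. Explicit identities

### 5.1 The Ishikawa–Ito–Okada family with $m$ rows

**Corollary 7.** *Let $\mathcal C=\{\iota(\nu):|\nu|=n\}$, and let $p(\nu)$ be the number of nonzero parts of $\nu$. For $n<m\le n+s-1$,*

$$\det\Phi_m=\pm\prod_{|\nu|=m,\ p(\nu)>m-n}\big(\det A_{\iota(\nu)}\big)^{\binom{p(\nu)-1}{m-n}}.$$

The case $m=d$ is (1), up to the sign fixed by the orderings.

*Proof.* The family has $s$ pairwise disjoint members, so (A1) holds.

The map $\iota$ turns coordinatewise maxima into unions. So $C_T=0$ unless $T=\iota(\nu)$ for some $\nu$. By the Taylor resolution, $C_{\iota(\nu)}$ computes the Betti numbers of $k[y_1,\dots,y_s]/(y_1,\dots,y_s)^n$ in multidegree $\nu$. Over every field, all shifts in the minimal resolution of this ring are at most $d$. Thus (A2) holds over every field, and $c(\mathcal C)=1$.

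The number $\mu(\iota(\nu))$ is the coefficient of $y^\nu$ in the Hilbert numerator $\prod_l(1-y_l)\sum_{|\alpha|<n}y^\alpha$. For $|\nu|=n+r$ this coefficient is

$$\sum_{j>r}(-1)^j\binom{p(\nu)}j=(-1)^{r+1}\binom{p(\nu)-1}{r}.$$

Now apply Theorem 2. ∎

### 5.2 From Cauchy–Sylvester to Vandermonde

Let $N=d$ and $\mathcal C=\binom{[d]}n$. Then (A1) is clear, (A2) is vacuous, and $c(\mathcal C)=1$. Each $\Delta_B$ is the $(n-2)$-skeleton of a simplex, so

$$\det\Phi_m=\pm\prod_{B\in\binom{[d]}m}(\det A_B)^{\binom{m-1}{n-1}}.$$

For $m=d$ this is the Cauchy–Sylvester identity. For $m=n+1$ it is Ben Yaacov's identity [BY].

### 5.3 Regular triangulations of a product of two simplices

Index the columns by $[n]\times[s]$, and fix a generic $w\in\mathbb R^{n\times s}$. The *type* of $x\in\mathbb R^s$ is

$$\{(p,i):x_i+w_{pi}=\max_j(x_j+w_{pj})\}.$$

Let $\mathcal C$ be the set of types of size $n$. It contains the $s$ disjoint sets $[n]\times\{i\}$, so (A1) holds.

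Dochtermann, Joswig and Sanyal [DJS, §3] proved that, over every field, the decomposition by types supports a minimal cocellular resolution of $I_{\mathcal C}$. Thus the multidegrees in that resolution are exactly the types, each occurring once. For generic $w$, every type has size at most $d$. So $\mathcal C$ is admissible over every field, and

$$\det\Phi_m=\pm\prod_{B\text{ a type},\ |B|=m}\det A_B.$$

For $m=d$, the product runs over the maximal simplices of the triangulation of the product of an $(n-1)$-simplex and an $(s-1)$-simplex defined by $w$. For example, for vectors $u_i,v_j$ in dimension four, the staircase triangulation gives

$$\det(u_i\wedge v_j)_{1\le i\le j\le3}=\pm\det(u_1,v_1,v_2,v_3)\,\det(u_1,u_2,v_2,v_3)\,\det(u_1,u_2,u_3,v_3).$$

### 5.4 A constant different from 1

Let $n=s=3$, $N=6$, and

$$\mathcal C=\{123,134,145,156,126,235,346,245,356,246\}.$$

Then $\Delta$ is the six-vertex real projective plane. Every $4$-set contains a member of $\mathcal C$, and $\Delta$ is rationally acyclic, so $\mathcal C$ is admissible over $\mathbb Q$. Since $\widetilde H_1(\Delta;\mathbb Z)=\mathbb Z/2$, formula (2) gives $c(\mathcal C)=2$. Deleting a vertex leaves a Möbius band, so $\beta_B=1$ for $|B|=5$. Hence, for every $5\times6$ matrix $A$,

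$$\det\big(\det A^I_J\big)_{I\in\binom{[5]}3,\ J\in\mathcal C}=\pm\,2\prod_{j=1}^6\det A_{[6]\setminus\{j\}}.$$

### 5.5 Schur functions

Put $a_{ij}=x_j^{d-i}$ in Theorem 1, and divide column $J$ by the Vandermonde determinant of the variables $x_J=(x_j)_{j\in J}$. For every family admissible over $\mathbb Q$ we obtain

$$\det\big(s_\lambda(x_J)\big)_{\lambda\subseteq((s-1)^n),\ J\in\mathcal C}=\pm\,c(\mathcal C)\prod_{u<v}(x_u-x_v)^{e_{uv}},$$

where

$$e_{uv}=\sum_{|B|=d,\ B\supseteq\{u,v\}}\beta_B-\#\{J\in\mathcal C:J\supseteq\{u,v\}\}.$$

This extends the Schur function determinant of [IIO] to all admissible families.

## References

[AAH] A. Aramova, L. Avramov, J. Herzog, *Resolutions of monomial ideals and cohomology over exterior algebras*, Trans. Amer. Math. Soc. 352 (2000).

[ABW] K. Akin, D. Buchsbaum, J. Weyman, *Schur functors and Schur complexes*, Adv. Math. 44 (1982), 207–278.

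[BY] I. Ben Yaacov, *The Vandermonde determinant identity in higher dimension*, arXiv:1405.0993.

[DJS] A. Dochtermann, M. Joswig, R. Sanyal, *Tropical types and associated cellular resolutions*, arXiv:1001.0237.

[ES] D. Eisenbud, F.-O. Schreyer, with an appendix by J. Weyman, *Resultants and Chow forms via exterior syzygies*, J. Amer. Math. Soc. 16 (2003); arXiv:math/0111040.

[FS] N. Fieldsteel, H. Schenck, *Polynomial interpolation in higher dimension: from simplicial complexes to GC sets*, SIAM J. Numer. Anal. 55 (2017).

[FV] G. Fløystad, J. E. Vatne, *(Bi-)Cohen–Macaulay simplicial complexes and their associated coherent sheaves*, arXiv:math/0209061.

[GKZ] I. Gelfand, M. Kapranov, A. Zelevinsky, *Discriminants, Resultants, and Multidimensional Determinants*, Birkhäuser, 1994.

[IIO] M. Ishikawa, M. Ito, S. Okada, *A compound determinant identity for rectangular matrices*, arXiv:1106.2915.

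[Ka] G. Kalai, *Enumeration of $\mathbb Q$-acyclic simplicial complexes*, Israel J. Math. 45 (1983).

[MS] E. Miller, B. Sturmfels, *Combinatorial Commutative Algebra*, Springer, 2005.

[Ok] S. Okada, *Generalized Sylvester formulas and skew Giambelli identities*, Sém. Lothar. Combin. 80 (2021), B80e.

[Tu] V. Turaev, *Introduction to Combinatorial Torsions*, Birkhäuser, 2001.
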